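\documentclass{article}

\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\T}{{\bf T}}
\newcommand{\E}{{\bf E}}
\newcommand{\Ac}{{\cal A}}
\newcommand{\Bc}{{\cal B}}
\newcommand{\Hc}{{\cal H}}
\newcommand{\Mc}{{\cal M}}
\newcommand{\Rc}{{\cal R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1}\par\nopagebreak}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\title{A Noncommutative Wiener Lemma and Its Converse
for Weighted Algebras of Projective Shift Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We extend Balan's Wiener lemma for time-frequency shifts to projective
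representations of discrete groups, and we determine how far it extends.
For any cocycle and any $0<p\leq1$, the lemma holds in $\ell^p_v$ for all
weights $v$ with the Gelfand-Raikov-Shilov property if and only if the group
is FC-hypercentral. This covers time shifts combined with polynomial chirps
of unbounded degree. For untwisted convolution on a finitely generated group
we obtain a trichotomy: the lemma holds for all such weights, for some but not
all, or for none, according as the growth is polynomial, intermediate, or
exponential. We also show that a finitely generated group is quasi-Hermitian
if and only if it has subexponential growth.
\end{abstract}

\section{Introduction\label{sec1}}

In time-frequency analysis, Wiener's lemma is used to pass from the
invertibility of an operator to the decay of the coefficients of its inverse.
For $\lambda=(t,\omega)\in\R^{2d}$ let
\[ U_\lambda f(x)=e^{i\omega x}f(x-t),\qquad f\in L^2(\R^d). \]
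Given a weight $v$, consider the algebra
\begin{equation}\label{eq:Av}
\Ac_v=\Big\{T=\sum_{\lambda\in\R^{2d}}c_\lambda U_\lambda~~\Big|~~
\sum_\lambda v(\lambda)|c_\lambda|<\infty\Big\}.
\end{equation}
Balan \cite[Theorem 3.2]{Balan} proved that $\Ac_v$ is {\em inverse closed} in
$B(L^2(\R^d))$: if $T\in\Ac_v$ has a bounded inverse, then $T^{-1}\in\Ac_v$.
His weights are even, radially non-decreasing, submultiplicative, and satisfy
the Gelfand-Raikov-Shilov (GRS) condition. The case of shifts from a lattice is
due to Gr\"ochenig and Leinert \cite{GL}.

The operators $U_\lambda$ form a projective representation of $\R^{2d}$,
regarded as a discrete group. One may therefore ask for which groups, cocycles
and weights the theorem remains true. Three lines of earlier work bear on this
question.

The first concerns weights. Fendler, Gr\"ochenig and Leinert \cite{FGL} treated
compactly generated groups of polynomial growth with a symmetric weight. They
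showed that the weighted group algebra is symmetric exactly when the weight
satisfies the GRS condition. Here a Banach $*$-algebra is {\em symmetric} if
every $a^*a$ has nonnegative spectrum.

The second concerns the group. Omland \cite{Omland} recently showed that the
unweighted, untwisted algebra $\ell^1(G)$ is symmetric exactly when $G$ is
FC-hypercentral. For finitely generated groups this means polynomial growth.

The third concerns finite sums. A group is {\em quasi-Hermitian} if every
finitely supported self-adjoint element of $\ell^1(G)$ has real spectrum.
Groups of subexponential growth have this property \cite{Palma}. Samei and
Wiersma \cite{SW} showed that it is equivalent to Wiener's lemma for finite
sums, and that it implies amenability. Their results leave undecided the
amenable groups of exponential growth that have no free subsemigroup.

In this paper we prove Balan's theorem for every FC-hypercentral group, every
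cocycle, every GRS weight, and every exponent $0<p\leq1$. We also prove that
neither the class of groups nor the class of weights can be enlarged, whatever
the cocycle (Theorem \ref{t:wiener}). The weights need not be even or radial,
and the group need not be countable or nilpotent. For weights without the GRS
property we give an exact substitute (Theorem \ref{t:weights}).

Our second result is that in every group of exponential growth the untwisted
Wiener lemma fails already for a finite sum (Theorem \ref{t:exp}), so that no
weight can restore it. This yields the trichotomy of Theorem \ref{t:tri} and a
characterization of the discrete quasi-Hermitian groups.

Section \ref{sec2} defines the algebras and Section \ref{sec3} states the
results. Section \ref{sec4} compares them with the literature, and Section
\ref{sec5} contains the proofs.

All groups are discrete, with identity $e$. We write $|I|$ for the cardinality
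of a set $I$, and $1_I$ both for its indicator function and for multiplication
by that function. The point mass at $g$ is $\delta_g$, the unit circle is $\T$,
and $B(X)$ is the algebra of bounded operators on $X$.

\section{Twisted convolution, projective representations, and weighted
algebras\label{sec2}}

\subsection{Groups and Representations}

A group is {\em ICC} if every conjugacy class other than $\{e\}$ is infinite.
It is {\em FC-hypercentral} if it has no nontrivial ICC quotient. Abelian and
virtually nilpotent groups are FC-hypercentral. Every FC-hypercentral group is
amenable, and a finitely generated one is virtually nilpotent; see
\cite[Section 2.3]{BO}. By Gromov's theorem \cite{Gromov}, a finitely generated
group is therefore FC-hypercentral if and only if it has polynomial growth.

Let $\sigma:G\times G\to\T$ be a normalized $2$-cocycle. Twisted convolution,
written by juxtaposition, and the involution on $\ell^1(G)$ are determined by
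\[ \delta_g\delta_h=\sigma(g,h)\delta_{gh},\qquad \delta_g^*=\delta_g^{-1}. \]
The unit is $1=\delta_e$. A {\em $\sigma$-representation} is a family of
unitaries $U_g$ on a Hilbert space $\Hc$ with $U_gU_h=\sigma(g,h)U_{gh}$. For
$a\in\ell^1(G)$ put
\[ U(a)=\sum_g a(g)U_g,\qquad \norm{a}_*=\sup_U\norm{U(a)}\leq\norm{a}_1, \]
where the supremum is over all $\sigma$-representations. Let $C^*(U)$ be the
$C^*$ algebra generated by the $U_g$. The regular representation is
$L_g\xi=\delta_g\xi$ on $\ell^2(G)$. The operators $L(a)$ act on every
$\ell^q(G)$, $1\leq q\leq\infty$, with norm at most $\norm{a}_1$.

We call $U$ {\em tracial} if
\begin{equation}\label{eq:tracial}
|a(e)|\leq\norm{U(a)}\quad\mbox{for all finitely supported }a.
\end{equation}
The regular representation is tracial, and so are the time-frequency shifts
\cite[Corollary 3.8]{Balan}. If $U$ is tracial, then $U(a)\mapsto a(e)$ extends
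to a state of $C^*(U)$ whose GNS representation sends $U(a)$ to $L(a)$. Hence
$a\mapsto U(a)$ is injective on $\ell^1(G)$. Since unital $C^*$ subalgebras are
inverse closed, we also have
\begin{equation}\label{eq:UL}
U(a)\mbox{ invertible on }\Hc~~\Longrightarrow~~
L(a)\mbox{ invertible on }\ell^2(G).
\end{equation}

\subsection{Weighted Algebras}

A {\em weight} is a function $v:G\to[1,\infty)$ with $v(e)=1$ and
$v(gh)\leq v(g)v(h)$. It is {\em admissible} if it satisfies the GRS condition
\[ \lim_{n\to\infty}v(g^n)^{1/n}=1\quad\mbox{for every }g\in G. \]
No uniformity in $g$ is required. Let $\ell^p_v(G)$ be the space of functions
with $\norm{a}_{p,v}:=\norm{va}_p<\infty$. For $0<p\leq1$ the functional
$\norm{\cdot}_{p,v}^p$ is subadditive and submultiplicative. Thus twisted
convolution makes this space a complete $p$-normed algebra, denoted
$\ell^p_v(G,\sigma)$, which is contained in $\ell^1(G)$. In any $p$-normed
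algebra $A$ we write $r_A(a)=\lim_n\norm{a^n}_A^{1/n}$. We set
\[ \Ac^p_v(U)=\{U(a)~|~a\in\ell^p_v(G,\sigma)\}. \]
The algebra (\ref{eq:Av}) is the case $G=\R^{2d}$, $p=1$.

\subsection{Graded Algebras}

A {\em grading} $\Bc=(B_g)_{g\in G}$ in a Banach algebra $B$ is a family of
closed subspaces with $B_gB_h\subset B_{gh}$. For $0<p\leq1$ let
$\ell^p_v(\Bc)$ consist of the families $a=(a_g)$, $a_g\in B_g$, with
\[ \norm{a}_{p,v}^p=\sum_g v(g)^p\norm{a_g}^p<\infty. \]
With the product $(ab)_g=\sum_h a_hb_{h^{-1}g}$ this is a complete $p$-normed
algebra, and $\pi(a)=\sum_g a_g$ is a contractive homomorphism into $B$. We
call the grading {\em coset contractive} if
\begin{equation}\label{eq:coset}
\norm{\pi(1_Ca)}\leq\norm{\pi(a)}
\end{equation}
for every finitely supported $a$ and every coset $C$ of a normal subgroup.

The main example is $B=B(\ell^2_m(G))$, $B_g=\C L_g$, where $m$ is any weight.
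Here $\norm{L_g}=\sup_h m(gh)/m(h)=m(g)$, so $\ell^p_v(\Bc)$ is isometrically
isomorphic to $\ell^p_{mv}(G,\sigma)$. To check (\ref{eq:coset}), let $N$ be
normal and $C\in G/N$, and put
\begin{equation}\label{eq:TC}
T_C=\sum_{D\in G/N}1_{CD}\,T\,1_D,\qquad T\in B.
\end{equation}
The terms have mutually orthogonal initial spaces and mutually orthogonal
ranges. So the sum converges strongly and $\norm{T_C}\leq\norm{T}$. Moreover
$L(a)_C=L(1_Ca)$, which gives (\ref{eq:coset}). The same argument applies to
$B_g=A\otimes L_g$ on $\ell^2(G;\Hc)$, for a $C^*$ algebra $A\subset B(\Hc)$.

\section{Main Results\label{sec3}}

Throughout this section $0<p\leq1$. The cocycle $\sigma$ is arbitrary unless
stated otherwise.

\begin{Theorem}[Spectral Invariance]\label{t:radius}
Let $G$ be FC-hypercentral, $v$ an admissible weight, and $\Bc$ a coset
contractive grading in a Banach algebra $B$. Then
\[ r_{\ell^p_v(\Bc)}(a)=r_B(\pi(a))\quad\mbox{for every }a\in\ell^p_v(\Bc). \]
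\end{Theorem}

\begin{Theorem}[Wiener Lemma and Its Converse]\label{t:wiener}
Let $U$ be a tracial $\sigma$-representation of a group $G$ on $\Hc$. The
following are equivalent:
\begin{enumerate}
\item $G$ is FC-hypercentral;
\item $\Ac^p_v(U)$ is inverse closed in $B(\Hc)$ for every admissible weight $v$;
\item $\Ac^p_v(U)$ is inverse closed in $B(\Hc)$ for $v=1$.
\end{enumerate}
If a weight $v$ is not admissible, then $\Ac^p_v(U)$ is not inverse closed.
\end{Theorem}

For a concrete case, let $\Gamma$ be the set of pairs $(t,P)$, where $t\in\R^d$
and $P$ is a real polynomial on $\R^d$ with $P(0)=0$. It is a group under
\[ (t,P)(t',P')=\big(t+t',\,P+P'(\cdot-t)-P'(-t)\big). \]
Put $U_{t,P}f(x)=e^{iP(x)}f(x-t)$.

\begin{Corollary}\label{c:chirp}
For a weight $v$ on $\Gamma$, the algebra
\[ \Big\{\sum_{(t,P)\in\Gamma}c_{t,P}\,U_{t,P}~~\Big|~~
\sum_{(t,P)\in\Gamma}v(t,P)^p|c_{t,P}|^p<\infty\Big\} \]
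is inverse closed in $B(L^2(\R^d))$ if and only if $v$ is admissible. The same
holds with $\Gamma$ replaced by any of its subgroups.
\end{Corollary}

Balan's theorem follows by taking $p=1$ and the subgroup where $\deg P\leq1$.
In general a single operator may involve polynomials of unbounded degree, and
$\Gamma$ is not nilpotent.

Theorem \ref{t:radius} also allows operator coefficients. Recall that $G$ is
{\em rigidly symmetric} if the projective tensor product
$\ell^1(G)\hat\otimes A$ is symmetric for every $C^*$ algebra $A$.

\begin{Corollary}\label{c:rigid}
Let $G$ be FC-hypercentral and let $v$ be admissible, with $v(g^{-1})=v(g)$.
Then $\ell^1_v(G)\hat\otimes A$ is symmetric for every $C^*$ algebra $A$.
Consequently, every discrete group whose algebra $\ell^1(G)$ is symmetric is
rigidly symmetric.
\end{Corollary}

Without the GRS condition, invertibility is still decided on a single Hilbert
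space.

\begin{Theorem}[Arbitrary Weights]\label{t:weights}
Let $G$ be FC-hypercentral, $m$ any weight, and $v$ an admissible weight. An
element $a$ of $\ell^p_{mv}(G,\sigma)$ is invertible in that algebra if and only
if $L(a)$ is invertible on $\ell^2_m(G)$.
\end{Theorem}

The next two theorems are negative. In both, the condition $\norm{1-a}_*<1$
makes $U(a)$ invertible in every $\sigma$-representation $U$.

\begin{Theorem}[Failure on $\ell^q$]\label{t:icc}
Suppose $G$ is not FC-hypercentral, and let $1\leq q\leq\infty$, $q\neq2$. There
is $a\in\bigcap_{s>0}\ell^s(G)$ such that $\norm{1-a}_*<1$ and $L(a)$ is not
invertible on $\ell^q(G)$.
\end{Theorem}

\begin{Theorem}[Failure for Finite Sums]\label{t:exp}
Suppose $G$ has a finitely generated subgroup of exponential growth. Let
$\sigma=1$ and $1\leq q\leq\infty$, $q\neq2$. There is a finitely supported $a$
such that $\norm{1-a}_*<1$ and $L(a)$ is not invertible on $\ell^q(G)$.
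\end{Theorem}

For a finitely generated group, fix a finite symmetric generating set. Let
$|g|$ be the word length and $V(n)=|\{g~|~|g|\leq n\}|$.

\begin{Theorem}[Trichotomy]\label{t:tri}
Let $G$ be finitely generated, let $\sigma=1$, and let $U$ be tracial.
\begin{enumerate}
\item If $G$ has polynomial growth, then $\Ac^p_v(U)$ is inverse closed for
every admissible weight.
\item If $G$ has intermediate growth, then $\Ac^p_v(U)$ is inverse closed for
the admissible weight $v(g)=V(|g|)$, but not for $v=1$.
\item If $G$ has exponential growth, then $\Ac^p_v(U)$ is inverse closed for no
weight.
\end{enumerate}
Statements 1 and 2 hold for every cocycle.
\end{Theorem}

\begin{Corollary}\label{c:quasi}
Let $G$ be any group, $\sigma=1$, and $1\leq q\leq\infty$, $q\neq2$. The
following are equivalent:
\begin{enumerate}
\item every finitely generated subgroup of $G$ has subexponential growth;
\item $G$ is quasi-Hermitian;
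\item if $a$ is finitely supported and $L(a)$ is invertible on $\ell^2(G)$, then
$L(a)$ is invertible on $\ell^q(G)$.
\end{enumerate}
\end{Corollary}

\section{Connection to Prior Literature\label{sec4}}

\subsection{The Wiener Lemma and Its Proofs}

For abelian groups, Balan and Krishtal \cite{BK} placed Balan's theorem in a
general theory of almost periodic elements of Banach algebras. For such groups
and $p=1$, general weights can also be handled by the method of Bochner and
Phillips \cite{BP}. Abelian results with $p<1$ are discussed in \cite{DS}.

For nonabelian groups, Leptin and Poguntke \cite{LP} proved that virtually
nilpotent groups are rigidly symmetric, and Austad \cite{Austad} obtained
unweighted Wiener lemmas for twisted convolution. Jaur\'e and M\u antoiu
\cite{JM} treated $C^*$ algebras graded over a rigidly symmetric group. Their
weights satisfy a uniform GRS condition and a comparability condition on
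shells. Jaur\'e \cite{Jaure} reduced these assumptions to the GRS condition when
the group is $\Z^N$. Theorem \ref{t:radius} needs only the pointwise GRS
condition, and it applies to all FC-hypercentral groups. It uses no involution,
which is what makes Theorem \ref{t:weights} possible.

The proof builds on two known ideas. The splitting of an element into a finite
sum and a small remainder is due to Hulanicki \cite{Hul}, and is the basis of
Balan's proof. The ascent through a series of normal subgroups appears in Ludwig
\cite{Ludwig}, and in transfinite form in the proof sketched in
\cite[Section 5]{Omland}. Both of those arguments work with invariant positive
forms. We use instead a scale of functionals, one for each normal subgroup,
which joins the weighted norm to the operator norm.

\subsection{Obstructions to the Wiener Lemma}

For $\sigma=1$, $p=1$ and $U=L$, the equivalence of statements 1 and 3 in
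Theorem \ref{t:wiener} is in substance Omland's theorem. His note also announces
a twisted version, without statement or proof. Our proof of Theorem \ref{t:icc}
follows his scheme of enlarging an inverse by successive small perturbations,
which rests on the switching elements of \cite{FHTV}. Omland first passes to an
ICC quotient. That step is not available here, because a cocycle need not
descend to the quotient. Lemma \ref{l:square} replaces it by an averaging
argument in the twisted group von Neumann algebra, and it works for every
$1\leq q<2$.

The failure of Wiener's lemma for finite sums was known for groups with a free
subsemigroup \cite{Jenkins,SW} and for nonamenable groups \cite{SW}. In this way
Samei and Wiersma obtained the equivalence of statements 1 and 2 of Corollary
\ref{c:quasi} for elementary amenable groups. Theorem \ref{t:exp} uses nothing
but the growth rate. Its proof combines a random construction of Rudin-Shapiro
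type with the lower bound for the Mahler measure of an integer polynomial.

The positive half of Theorem \ref{t:tri}(2) is a variant of an argument of
Pytlik \cite{Pytlik}. Weighted results under quantitative subexponential growth
bounds appear in \cite{SS,CW}.

Two questions are not settled here. We do not know whether Theorem \ref{t:exp}
holds for every cocycle. We also do not determine all the weights for which the
lemma holds on a group of intermediate growth.

\section{Proof of Results\label{sec5}}

We first prove the positive Theorems \ref{t:radius} and \ref{t:weights}, and
then Theorem \ref{t:icc}. Theorem \ref{t:wiener} and the first two corollaries
follow from these. The results on growth come last.

\subsection{Proof of Theorems \ref{t:radius} and \ref{t:weights}}

The GRS condition enters only through the next lemma. Its reordering step is
the one used in Dietzmann's lemma.

\begin{Lemma}\label{l:count}
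Let $F$ be a finite nonempty subset of a group, invariant under conjugation, and
let $v$ be an admissible weight on that group. Then
$K_n=\sum_{f\in F^n}v(f)^p$ satisfies $K_n^{1/n}\to1$.
\end{Lemma}

\pf{Proof}
Write $F=\{f_1,\ldots,f_k\}$. Among the expressions $f_{i_1}\cdots f_{i_n}$ of a
given element of $F^n$, choose the one whose index sequence is lexicographically
least. Since $f_if_j=f_j(f_j^{-1}f_if_j)$ and $f_j^{-1}f_if_j\in F$, this
sequence is non-decreasing. So the element has the form
$f_1^{n_1}\cdots f_k^{n_k}$ with $0\leq n_i\leq n$, and
\[ 1\leq K_n\leq\prod_{i=1}^k\sum_{l=0}^n v(f_i^l)^p. \]
By the GRS condition each factor is $O(e^{\eps n})$ for every $\eps>0$. Q.E.D.

\pf{Proof of Theorem \ref{t:radius}}
Let $N$ be a normal subgroup. The formula $v(C)=\inf_{g\in C}v(g)$ defines an
admissible weight on $G/N$. For $a\in\ell^p_v(\Bc)$ put
\[ [a]_N=\sum_{C\in G/N}v(C)^p\,\norm{\pi(1_Ca)}^p. \]
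Since $p\leq1$, this functional is subadditive and $[a]_N\leq\norm{a}_{p,v}^p$.
Therefore
\begin{equation}\label{eq:lip}
\big|[a]_N-[b]_N\big|\leq\norm{a-b}_{p,v}^p\quad\mbox{for every }N.
\end{equation}
At the two ends of the scale, $[a]_{\{e\}}=\norm{a}_{p,v}^p$ and
$[a]_G=\norm{\pi(a)}^p$.

Write $r=r_{\ell^p_v(\Bc)}$. Call $N$ {\em good} if $r(a)^p\leq[a]_N$ for all
$a\in\ell^p_v(\Bc)$. The trivial subgroup is good. We show in two steps that $G$
is good.

\medskip
{\em Step 1: the union $N$ of a chain $(N_i)$ of good subgroups is good.}
Let $b$ be finitely supported. Far enough along the chain, the cosets of $N_i$
and those of $N$ induce the same partition of $\supp b$. Also $v(gN_i)$
decreases to $v(gN)$ for each $g$. Hence $[b]_{N_i}\to[b]_N$. By
(\ref{eq:lip}), $[a]_{N_i}\to[a]_N$ for every $a$, so $N$ is good.

\medskip
By Zorn's lemma there is a maximal good subgroup $N$. Suppose $N\neq G$, and
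write $\bar g=gN$. The elements of $G/N$ with finite conjugacy class form a
normal subgroup $M/N$. It is nontrivial because $G/N$ is not ICC.

\medskip
{\em Step 2: $M$ is good.}
Fix $a$ and $\eps>0$. Write $a=b+c$, where $b$ is finitely supported and
$\norm{c}_{p,v}^p<\eps$. In each of the finitely many cosets $D$ of $M$ that
meet $\supp b$, choose a point $g_D$, in such a way that
\[ \sum_D v(g_D)^p\norm{\pi(1_Db)}^p\leq[b]_M+\eps. \]
Let $F\subset M/N$ consist of the identity and all conjugates in $G/N$ of the
elements $\bar g_D^{-1}\bar g$, where $g\in D\cap\supp b$. This set is finite
and invariant under conjugation.

Split $b$ into the pieces $1_Db$, with base points $g_D$. Split $c$ into the
pieces $1_{\{g\}}c$, with base points $g\in\supp c$. This gives a countable
expansion $a=\sum_j a^{(j)}$, with base points $g_j$, such that
$\sum_j\norm{a^{(j)}}_{p,v}^p<\infty$. Each $a^{(j)}$ has finite support, whose
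image in $G/N$ lies in $\bar g_jF$. By (\ref{eq:lip}),
\begin{equation}\label{eq:pieces}
\sum_j v(g_j)^p\norm{\pi(a^{(j)})}^p\leq[b]_M+2\eps\leq[a]_M+3\eps.
\end{equation}

Consider a product $x=a^{(j_1)}\cdots a^{(j_n)}$. Since $F\bar g=\bar gF$ for
all $g$, the image of $\supp x$ in $G/N$ lies in
$\bar g_{j_1}\cdots\bar g_{j_n}F^n$. By (\ref{eq:coset}), for every $C\in G/N$,
\[ \norm{\pi(1_Cx)}\leq\norm{\pi(x)}\leq\prod_{i=1}^n\norm{\pi(a^{(j_i)})}. \]
With $K_n$ as in Lemma \ref{l:count} for the group $G/N$, it follows that
\[ [x]_N\leq K_n\prod_{i=1}^n v(g_{j_i})^p\norm{\pi(a^{(j_i)})}^p. \]
The sum of these products over $j_1,\ldots,j_n$ converges to $a^n$ in
$\ell^p_v(\Bc)$. Since $N$ is good, subadditivity, (\ref{eq:lip}) and
(\ref{eq:pieces}) give
\[ r(a)^{pn}=r(a^n)^p\leq[a^n]_N\leq K_n\big([a]_M+3\eps\big)^n. \]
Take $n$th roots, let $n\to\infty$, and then let $\eps\to0$. We obtain
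$r(a)^p\leq[a]_M$, so $M$ is good.

\medskip
Step 2 contradicts the maximality of $N$. Thus $G$ is good, that is,
$r(a)\leq\norm{\pi(a)}$ for all $a$. Applying this to $a^n$ gives
$r(a)\leq r_B(\pi(a))$. The reverse inequality holds because $\pi$ is
contractive. Q.E.D.

\medskip
The passage from spectral radii to inverses is standard.

\begin{Lemma}\label{l:inv}
Let $\pi$ be a unital homomorphism from a complete unital $p$-normed algebra $A$
to a Banach algebra, with $r_A(x)\leq\norm{\pi(x)}$ for all $x$. If $\pi(a)$ has
an inverse in the closure of $\pi(A)$, then $a$ is invertible in $A$.
\end{Lemma}

\pf{Proof}
Choose $b\in A$ with $\norm{1-\pi(ab)}<1$ and $\norm{1-\pi(ba)}<1$. Then
$r_A(1-ab)<1$ and $r_A(1-ba)<1$. The Neumann series show that $ab$ and $ba$ are
invertible, and hence so is $a$. Q.E.D.

\pf{Proof of Theorem \ref{t:weights}}
Since $L$ maps $\ell^p_{mv}(G,\sigma)$ homomorphically into $B(\ell^2_m(G))$,
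the condition is necessary. Conversely, suppose $T=L(a)^{-1}$ exists on
$\ell^2_m(G)$. Apply Theorem \ref{t:radius} to the grading $B_g=\C L_g$. By
Lemma \ref{l:inv}, it suffices to approximate $T$ in norm by operators $L(b)$
with $b$ finitely supported.

We use matrices relative to the orthonormal basis $\delta_x/m(x)$, $x\in G$.
Call a bounded operator {\em banded} if its $(x,y)$ entry vanishes whenever
$xy^{-1}$ lies outside some finite set. The norm closure $\Rc$ of the banded
operators is a unital $C^*$ algebra. It contains $L(a)$, and so it contains $T$.

As $G$ is amenable, there is a net of finitely supported positive definite
functions $\phi_i$ with $\phi_i(e)=1$ and $\phi_i\to1$ pointwise. Let $\Theta_i$
multiply the $(x,y)$ entry of an operator by $\phi_i(xy^{-1})$. This kernel is
positive semidefinite with unit diagonal, so $\Theta_i$ is a contraction. A
banded operator is a finite sum of bounded operators, each supported on one
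diagonal $xy^{-1}=g$, and $\Theta_i$ multiplies such an operator by $\phi_i(g)$.
Hence $\Theta_i(X)\to X$ in norm for banded $X$, and therefore for all
$X\in\Rc$.

Finally, the maps $\xi\mapsto\xi\delta_h$ are bounded on $\ell^2_m(G)$ and
commute with $L(a)$, hence with $T$. So $T\delta_h=c\,\delta_h$ for all $h$,
where $c=T\delta_e$. It follows that $\Theta_i(T)=L(b_i)$, where
$b_i(g)=\phi_i(g)c(g)$ is finitely supported. Q.E.D.

\subsection{Proof of Theorem \ref{t:icc}}

Let $1\leq q<2$, with conjugate exponent $q'$. The adjoint of $L(a)$ on
$\ell^q(G)$ is $L(a^*)$ on $\ell^{q'}(G)$, and $\norm{1-a^*}_*=\norm{1-a}_*$. So
it suffices to treat $1\leq q<2$.

Fix a normal subgroup $N$ such that $Q=G/N$ is nontrivial and ICC. In particular
$Q$ is infinite. Write $\bar g=gN$. Let $\Mc$ be the von Neumann algebra
generated by the $L_g$ on $\ell^2(G)$. It has the faithful normal tracial state
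$\tau(x)=\ip{x\delta_e}{\delta_e}$ and the norms
$\norm{x}_{q,\tau}=\tau(|x|^q)^{1/q}$.

We use the Araki-Lieb-Thirring inequality in the form proved by Kosaki
\cite{Kosaki}: $\tau(|AB|^{\alpha q})\leq\tau(|A^\alpha B^\alpha|^q)$ for
positive $A,B\in\Mc$ and $\alpha\geq1$. With $\alpha=2/q$, $A=s^{q/2}$ and
$B=t^{q/2}$, it reads
\begin{equation}\label{eq:ALT}
\tau(s^qt^q)\leq\norm{st}_{q,\tau}^q\quad\mbox{for positive }s,t\in\Mc.
\end{equation}
Theorem \ref{t:wiener} needs only $q=1$, where (\ref{eq:ALT}) is elementary.

For $x\in C^*(L)$ and $C\in Q$, the operator $x_C$ of (\ref{eq:TC}) lies in
$C^*(L)$, and $x_C\delta_e=1_C(x\delta_e)$. For $F\subset Q$ define
\[ \Phi_F(x)=\Big(\sum_{C\in F}\norm{x_C}_{q,\tau}^q\Big)^{1/q},
\qquad\Phi=\Phi_Q. \]
These functionals are homogeneous and subadditive, and
$\Phi_F(x)\leq|F|^{1/q}\norm{x}$ for finite $F$. Since
$\norm{x_C}_{q,\tau}\leq\norm{x_C}_{2,\tau}=\norm{x_C\delta_e}_2
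\leq\norm{x_C\delta_e}_q$, we also have
\begin{equation}\label{eq:Phi}
\Phi(x)\leq\norm{x\delta_e}_q.
\end{equation}

\begin{Lemma}\label{l:square}
For every $x\in C^*(L)$ we have $\sup_{g\in G}\Phi(xL_gx)\geq\Phi(x)^2$.
\end{Lemma}

\pf{Proof}
It suffices to prove, for each finite $F\subset Q$, that
\begin{equation}\label{eq:square}
\sup_{g\in G}\Phi_{F\bar gF}(xL_gx)\geq\Phi_F(x)^2.
\end{equation}
Since $|F\bar gF|\leq|F|^2$, both sides are continuous in $x$ for the operator
norm. So we may assume $x=L(b)$ with $b$ finitely supported.

Let $K\subset Q$ be a finite set containing $F$ and the image of $\supp b$. Put
\[ X=K^{-1}K\setminus\{e\},\qquad Y=KK^{-1}\setminus\{e\},\qquad
\nu(g)=|\bar gY\bar g^{-1}\cap X|. \]
Suppose $\nu(g)=0$. An equality $C\bar gD=C'\bar gD'$ gives
$C'^{-1}C=\bar gD'D^{-1}\bar g^{-1}$. Hence $(C,D)\mapsto C\bar gD$ is injective
on $K\times K$, and
\[ (xL_gx)_{C\bar gD}=x_CL_gx_D\quad\mbox{for }C,D\in K. \]
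Since $\Mc$ is finite, there are unitaries $w_C\in\Mc$ with
$x_C=w_C|x_C|=|x_C^*|w_C$. By unitary invariance of the norm and
(\ref{eq:ALT}),
\[ \norm{x_CL_gx_D}_{q,\tau}^q=\big\||x_C|\,L_g|x_D^*|L_g^*\big\|_{q,\tau}^q
\geq\tau\big(|x_C|^qL_g|x_D^*|^qL_g^*\big). \]
Put $h=\sum_{C\in F}|x_C|^q$ and $h'=\sum_{C\in F}|x_C^*|^q$. Summing over
$C,D\in F$ gives
\begin{equation}\label{eq:psi}
\Phi_{F\bar gF}(xL_gx)^q\geq\psi(g):=\tau(hL_gh'L_g^*)
\quad\mbox{whenever }\nu(g)=0.
\end{equation}

To choose $g$, consider two unitary representations of $G$. The first is
$\rho_1(g)\xi=L_g\xi L_g^*$ on $L^2(\Mc,\tau)$, in which the cocycle cancels. The
second, $\rho_2$, is conjugation on $\ell^2(Q\setminus\{e\})$. Then
\[ \psi(g)=\ip{\rho_1(g)h'}{h},\qquad \nu(g)=\ip{\rho_2(g)1_Y}{1_X}. \]
Since $Q$ is ICC, $\rho_2$ has no nonzero invariant vector. Let $\Pi$ be the
orthogonal projection onto the invariant vectors of $\rho_1$. Such a vector
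commutes with every $L_g$, hence with all of $\Mc$. As
$|x_C^*|^q=w_C|x_C|^qw_C^*$, we get $\Pi h'=\Pi h$. The unit vector $1$ is
invariant, so
\[ \ip{\Pi h'}{h}=\norm{\Pi h}_{2,\tau}^2\geq\tau(h)^2=\Phi_F(x)^{2q}. \]

In a unitary representation, the closed convex hull of the orbit of a vector
contains the projection of that vector onto the invariant vectors: it is the
element of least norm. Applied to $\rho_1\oplus\rho_2$, this places $(\Pi h',0)$
in the closed convex hull of the orbit of $(h',1_Y)$. With
$\kappa=\norm{h}\norm{h'}+1$ we conclude that
\[ \sup_{g\in G}\big(\psi(g)-\kappa\nu(g)\big)\geq\ip{\Pi h'}{h}
\geq\Phi_F(x)^{2q}\geq0. \]
If $\nu(g)\geq1$, then $\psi(g)-\kappa\nu(g)\leq-1$. So the supremum may be
restricted to those $g$ with $\nu(g)=0$. Together with (\ref{eq:psi}) this
proves (\ref{eq:square}). Q.E.D.

\begin{Lemma}\label{l:RS}
There is a finitely supported $b$ with $\norm{b}_*\leq1/2$ and
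$\Phi(L(b))\geq32$.
\end{Lemma}

\pf{Proof}
We use the Rudin-Shapiro recursion
\[ s_0=t_0=1,\qquad s_{k+1}=s_k+\delta_{g_k}t_k,\qquad
t_{k+1}=s_k-\delta_{g_k}t_k. \]
Since $Q$ is infinite, $g_k$ can be chosen so that the supports of $s_k$ and
$\delta_{g_k}t_k$ have disjoint images in $Q$. Then $s_k$ and $t_k$ each have
$2^k$ unimodular coefficients, lying in distinct cosets of $N$. So
$\Phi(L(s_k))=2^{k/q}$. By induction $s_k^*s_k+t_k^*t_k=2^{k+1}$, so
$\norm{s_k}_*\leq2^{(k+1)/2}$. As $q<2$, we may take $b=2^{-(k+3)/2}s_k$ with
$k$ large. Q.E.D.

\pf{Proof of Theorem \ref{t:icc}}
Let $\Omega$ be the set of $a\in\bigcap_{s>0}\ell^s(G)$ with
$\norm{1-a}_*\leq3/4$. For $a\in\Omega$ put $x(a)=L(a)^{-1}\in C^*(L)$. Suppose,
for a contradiction, that $L(a)$ is invertible on $\ell^q(G)$ for every
$a\in\Omega$. Since $\ell^q(G)\subset\ell^2(G)$, this inverse is the restriction
of $x(a)$. By (\ref{eq:Phi}),
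\begin{equation}\label{eq:bound}
\Phi(x(a))\leq\norm{L(a)^{-1}}_{B(\ell^q)}.
\end{equation}

Suppose $a-zb\in\Omega$ for all $|z|\leq1$. Then $z\mapsto L(a-zb)^{-1}$ is
holomorphic near the closed unit disc, with values both in $C^*(L)$ and in
$B(\ell^q)$. Its derivative at $0$ is $x(a)L(b)x(a)$. Now $\Phi$ is a continuous
seminorm on the Banach space $\{x\in C^*(L)~|~x\delta_e\in\ell^q\}$, normed by
$\norm{x}+\norm{x\delta_e}_q$. Cauchy's estimate in this space gives
\begin{equation}\label{eq:cauchy}
\max_{|z|=1}\Phi\big(x(a-zb)\big)\geq\Phi\big(x(a)L(b)x(a)\big).
\end{equation}

We construct finitely supported elements $a_j$, $j\geq0$, such that
\[ \norm{1-a_j}_*\leq\tfrac34-2^{-j-2},\qquad\Phi(x(a_j))\geq2^{j+5}. \]
To get $a_0$, apply (\ref{eq:cauchy}) with $a=1$ and the element $b$ of Lemma
\ref{l:RS}. Given $a_j$, Lemma \ref{l:square} provides $g$ with
$\Phi(x(a_j)L_gx(a_j))\geq2^{2j+9}$. By (\ref{eq:cauchy}) there is $z\in\T$ for
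which
\[ a_{j+1}=a_j-z\,2^{-j-3}\delta_g \]
satisfies $\Phi(x(a_{j+1}))\geq2^{j+6}$. Also
$\norm{1-a_{j+1}}_*\leq\frac34-2^{-j-3}$, as required.

The sequence $a_j$ converges in every $\ell^s(G)$, $s>0$, to some $a\in\Omega$.
In particular $L(a_j)\to L(a)$ in $B(\ell^q)$. Since $L(a)$ is invertible there,
the norms $\norm{L(a_j)^{-1}}_{B(\ell^q)}$ are bounded. This contradicts
(\ref{eq:bound}). Q.E.D.

\subsection{Proof of Theorem \ref{t:wiener} and Corollaries \ref{c:chirp} and
\ref{c:rigid}}

\pf{Proof of Theorem \ref{t:wiener}}
Assume 1, and let $U(a)\in\Ac^p_v(U)$ be invertible, with $v$ admissible. By
(\ref{eq:UL}) and Theorem \ref{t:weights} with $m=1$, the element $a$ has an
inverse $c\in\ell^p_v(G,\sigma)$. Then $U(a)^{-1}=U(c)$, which proves 2. Clearly
2 implies 3.

If 1 fails, take $a\in\ell^p(G)$ from Theorem \ref{t:icc} with $q=1$. Then
$U(a)$ is invertible. If its inverse were $U(c)$ with
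$c\in\ell^p(G)\subset\ell^1(G)$, the injectivity of $U$ would give $ac=ca=1$.
Then $L(a)$ would be invertible on $\ell^1(G)$, which it is not. So 3 fails.

Finally, suppose $v$ is not admissible. By Fekete's lemma there are $g\in G$ and
$\beta>1$ with $v(g^n)\geq\beta^n$ for all $n\geq0$. In particular $g$ has
infinite order. The inverse of $1-\beta^{-1}U_g$ is
$\sum_{n\geq0}\beta^{-n}U_g^n$, whose coefficient at $g^n$ has modulus
$\beta^{-n}$. Since $U$ is injective on $\ell^1(G)$, this inverse is not in
$\Ac^p_v(U)$. Q.E.D.

\pf{Proof of Corollary \ref{c:chirp}}
Direct computation gives $U_{t,P}U_{t',P'}=e^{iP'(-t)}U_{(t,P)(t',P')}$, so $U$
is a projective representation. We check the hypotheses of Theorem
\ref{t:wiener} for a subgroup $H\subset\Gamma$.

Let $H_k=\{(0,P)\in H~|~\deg P\leq k\}$, so that $H_0$ is trivial. Translation
does not change the leading homogeneous part of a polynomial. Hence
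$[H,H_k]\subset H_{k-1}$. An ICC quotient of $H$ has trivial center, so by
induction every $H_k$ has trivial image in it. As $H/\bigcup_kH_k$ is abelian,
the ICC quotient is abelian, hence trivial. Thus $H$ is FC-hypercentral.

Let $a$ be finitely supported. Test $U(a)$ on the $L^2$-normalized indicator of
a cube centered at $y$, and let the cube shrink. In the limit,
\[ \Big|\sum_P a(0,P)e^{iP(y)}\Big|\leq\norm{U(a)},\qquad y\in\R^d. \]
Choose $y_0$ such that $P(y_0)\neq0$ for each of the finitely many nonzero $P$
in this sum. For these $P$ the polynomial $s\mapsto P(sy_0)$ is nonconstant. An
integration by parts shows that $R^{-1}\int_0^Re^{iP(sy_0)}ds\to0$ as
$R\to\infty$. Averaging over $y=sy_0$ therefore gives (\ref{eq:tracial}).
Q.E.D.

\pf{Proof of Corollary \ref{c:rigid}}
Symmetry passes to closed $*$-ideals, so we may assume that $A\subset B(\Hc)$
contains the identity. Take $\sigma=1$ and $B_g=A\otimes L_g$. Then
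$\ell^1_v(G)\hat\otimes A=\ell^1_v(\Bc)$, and $\pi$ is a $*$-homomorphism whose
range is dense in a $C^*$ algebra. By Theorem \ref{t:radius} and Lemma
\ref{l:inv}, $a^*a$ has the same spectrum as $\pi(a)^*\pi(a)$. This proves
symmetry. If $\ell^1(G)$ is symmetric, then $G$ is FC-hypercentral by
\cite[Corollary 5.2]{Omland}, and the last assertion follows. Q.E.D.

\subsection{Proof of Theorems \ref{t:exp} and \ref{t:tri} and Corollary
\ref{c:quasi}}

Let $Z=(z_{st})$ be an $N\times N$ matrix whose entries are independent and
uniformly distributed on $\T$. We write $\E$ for expectation, and we need two
known facts. The first is that
\begin{equation}\label{eq:random}
\E\norm{Z}\leq C_0\sqrt N
\end{equation}
for an absolute constant $C_0$. A bound of this form holds for every real
$N\times N$ matrix with independent centered entries in $[-1,1]$ \cite{Latala},
and we apply it to the real and imaginary parts of $Z$. The second is that every
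nonzero polynomial $P$ in the $z_{st}$ with integer coefficients has Mahler
measure at least $1$:
\begin{equation}\label{eq:mahler}
\E\log|P(Z)|\geq0.
\end{equation}
Indeed, by Jensen's formula, the expectation does not increase when $P$ is
replaced by its leading coefficient with respect to one variable. Repeating this
leads to a nonzero integer.

\pf{Proof of Theorem \ref{t:exp}}
By duality we may again assume $1\leq q<2$. Choose $\theta$ with
$q/2<\theta<1$, and then an integer $k\geq2$ with
\begin{equation}\label{eq:k}
\frac{\theta k}{q}>\frac{k+1}{2}.
\end{equation}
By hypothesis there is a finite set $S_0\subset G$ with
\[ \beta=\lim_n|S_0^n|^{1/n}=\inf_n|S_0^n|^{1/n}>1. \]
Put $S=S_0^R$ and $N=|S|$. As $R\to\infty$ we have $N\to\infty$, and eventually
$N^\theta\leq\beta^R$. For such $R$,
\begin{equation}\label{eq:growth}
|S^n|\geq\beta^{Rn}\geq N^{\theta n}\quad\mbox{for all }n\geq1.
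\end{equation}
Index the matrix $Z$ by $S\times S$, and define
\[ b_Z=\sum_{s_1,\ldots,s_k\in S}z_{s_1s_2}z_{s_2s_3}\cdots z_{s_{k-1}s_k}\,
\delta_{s_1s_2\cdots s_k}. \]

\medskip
{\em Step 1: an upper bound in unitary representations.}
Let $U$ be a unitary representation on $\Hc$. Let $J:\Hc\to\Hc^S$ be the
diagonal embedding, which has norm $\sqrt N$. Let $D$ be the unitary
$\bigoplus_{s\in S}U_s$, and let $Z$ act on $\Hc^S$ as a scalar matrix. Then
$U(b_Z)=J^*D(ZD)^{k-1}J$. Hence
\[ \norm{b_Z}_*\leq u(Z):=N\norm{Z}^{k-1}. \]
By (\ref{eq:random}) and the concavity of the logarithm,
\begin{equation}\label{eq:upper}
\E\log u(Z)\leq\frac{k+1}{2}\log N+(k-1)\log C_0.
\end{equation}

\medskip
{\em Step 2: a lower bound on $\ell^q$.}
For $x\in S^{kn}$, the coefficient $P_x(Z)=(b_Z^n)(x)$ is a sum of monomials,
one for each way of writing $x$ as a product of $kn$ elements of $S$. So $P_x$
is a nonzero polynomial with nonnegative integer coefficients. This is where we
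use $\sigma=1$. The inequality of arithmetic and geometric means gives
\[ \log\norm{b_Z^n}_q^q\geq\log|S^{kn}|+
\frac{q}{|S^{kn}|}\sum_{x\in S^{kn}}\log|P_x(Z)|. \]
By (\ref{eq:mahler}) and (\ref{eq:growth}) we obtain
$\E\log\norm{b_Z^n}_q\geq(\theta kn/q)\log N$.

Let $r(Z)$ be the spectral radius of $L(b_Z)$ on $\ell^q(G)$. The functions
\[ f_n(Z)=\frac1n\log\norm{L(b_Z)^n}_{B(\ell^q)} \]
converge pointwise to $\log r(Z)$, and they satisfy
$\frac1n\log\norm{b_Z^n}_q\leq f_n(Z)\leq k\log N$. Fatou's lemma, applied to
$k\log N-f_n$, yields
\begin{equation}\label{eq:lower}
\E\log r(Z)\geq\frac{\theta k}{q}\log N.
\end{equation}

\medskip
By (\ref{eq:k}), for large $R$ the right side of (\ref{eq:lower}) exceeds that
of (\ref{eq:upper}). So there is $Z$ with $r(Z)>u(Z)\geq\norm{b_Z}_*$. Choose
$\zeta$ in the spectrum of $L(b_Z)$ on $\ell^q(G)$ with $|\zeta|=r(Z)$. Then
$a=1-\zeta^{-1}b_Z$ has the required properties. Q.E.D.

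\begin{Lemma}\label{l:volume}
Let $G$ be finitely generated of subexponential growth, and let $\sigma$ be any
cocycle. Then $v(g)=V(|g|)$ is an admissible weight. If $a\in\ell^p_v(G,\sigma)$
and $L(a)$ is invertible on $\ell^2(G)$, then $a$ is invertible in
$\ell^p_v(G,\sigma)$.
\end{Lemma}

\pf{Proof}
The function $V$ is non-decreasing, $V(0)=1$, $V(n+l)\leq V(n)V(l)$, and
$V(n)^{1/n}\to1$. So $v$ is an admissible weight. Write $r=r_{\ell^p_v}$.

For any $g_1,\ldots,g_n\in G$ and any integer $R\geq1$,
\[ v(g_1\cdots g_n)\leq V(nR)\prod_{i:\,|g_i|>R}v(g_i). \]
Hence every $x\in\ell^p_v(G,\sigma)$ satisfies
\[ \norm{x^n}_{p,v}^p\leq V(nR)^p\Big(\norm{x}_p^p+
\sum_{|g|>R}v(g)^p|x(g)|^p\Big)^n. \]
Take $n$th roots, let $n\to\infty$, and then let $R\to\infty$. This gives
$r(x)\leq\norm{x}_p$.

For $t\geq1$ the set $\{g~|~v(g)\leq t\}$ is a ball with at most $t$ elements.
Every coefficient of $x^n$ has modulus at most $\norm{L(x)}^n$. Splitting the sum
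according as $v\leq t$ or $v>t$, we find
\[ r(x)^{pn}=r(x^n)^p\leq\norm{x^n}_p^p
\leq t\norm{L(x)}^{pn}+t^{-p}\norm{x^n}_{p,v}^p. \]
With $t=e^{\eps n}$ and $n\to\infty$ this becomes
\[ r(x)^p\leq\max\big\{e^{\eps}\norm{L(x)}^p,\;e^{-p\eps}r(x)^p\big\}. \]
Since $\eps>0$ is arbitrary, $r(x)\leq\norm{L(x)}$. The closure of $L(\ell^p_v)$
is $C^*(L)$, which contains $L(a)^{-1}$. So Lemma \ref{l:inv} applies. Q.E.D.

\pf{Proof of Theorem \ref{t:tri}}
A finitely generated group is FC-hypercentral exactly when it has polynomial
growth. So statement 1 and the negative half of statement 2 follow from Theorem
\ref{t:wiener}. The positive half follows from Lemma \ref{l:volume} and
(\ref{eq:UL}). For statement 3, take $a$ from Theorem \ref{t:exp} with $q=1$.
The operator $U(a)$ is invertible and belongs to every $\Ac^p_v(U)$. Since $U$
is injective on $\ell^1(G)$, its inverse is not of the form $U(c)$ with
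$c\in\ell^1(G)$. Q.E.D.

\pf{Proof of Corollary \ref{c:quasi}}
Assume 1. Let $a$ be finitely supported, with $L(a)$ invertible on $\ell^2(G)$,
and let $H$ be the subgroup generated by $\supp a$. The subspace $\ell^2(H)$
reduces $L(a)$, so Lemma \ref{l:volume} shows that $a$ has an inverse in
$\ell^1(H)\subset\ell^1(G)$. Thus finitely supported elements have the same
spectrum in $\ell^1(G)$ as on $\ell^2(G)$, which gives 2.

Assume 2. By \cite[Theorem 1.4]{SW}, a finitely supported function on a
quasi-Hermitian group has the same spectrum in $\ell^1(G)$ as in $C^*(L)$. An
inverse in $\ell^1(G)$ acts boundedly on $\ell^q(G)$, which gives 3.

Finally, 3 implies 1 by Theorem \ref{t:exp}. Q.E.D.

\end{document}
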